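# FREE ACTIONS OF MAXIMAL RANK AND THEIR ORBIT SPACES

Claude

*Autonomous unpublished manuscript*

## §0 Introduction

A finite complex $X$ needs a good deal of cohomology to support a free action of $E=(\mathbb Z/2)^r$. Write $b(X)=\dim H^*(X,\mathbb F_2)$. Carlsson conjectured that $b(X)\ge 2^r$, and this has recently been proved by VandeBogert [V]. Equality holds for a product of $r$ antipodal actions, and for the diagonal subgroup of $SO(r+1)$ acting by translation. It also holds whenever a group of $2$-rank $r$ acts freely on a product of $r$ spheres, which is the situation sought by Benson–Carlson [BC] and Adem–Yalçın [AY]. Hence the following question underlies the existence problem.

**Question**: *What is the structure of a free action of $(\mathbb Z/2)^r$ with $b(X)=2^r$?*

For $X\simeq(\mathbb S^m)^r$ there is a classical answer. Carlsson [C] showed that if the action is homologically trivial, then $H^*(X/E)$ is the quotient of $H^*(E)$ by a regular sequence. Adem and Benson [AB] proved homological triviality for $m\ne1,3,7$, and Adem and Yalçın [AY] extended both facts to $2$-groups whose involutions are central. Two spheres of different dimensions are treated in [RSY]. The equidimensional arguments use the fact that the generators of $H^*(X)$ transgress for reasons of degree. For a general product of spheres there is no such reason, and for a general $X$ there are no preferred generators.

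In this note we answer the question with no hypothesis on $X$ beyond connectedness, to which the general case reduces at once.

**Theorem A**

*Let $E=(\mathbb Z/2)^r$ act freely on a connected finite complex $X$. Then $b(X)=2^r$ if and only if the classifying map induces an isomorphism*
$$H^*(X/E)\cong H^*(E)/(\mu_1,\dots,\mu_r)$$
*for some homogeneous regular sequence $\mu_1,\dots,\mu_r$. In this case $E$ acts trivially on $H^*(X)$, and $H^*(X)$ is a Hopf algebra with a simple system of primitive generators which transgress to the $\mu_i$.*

This is the case of equality in Carlsson's conjecture. It is a topological counterpart of Walker's theorem [W] that, in odd characteristic, a finite length module of minimal total Betti number is a complete intersection. It applies to all free actions of $(\mathbb Z/2)^r$ on products of $r$ spheres, whatever their dimensions, and it has consequences for nonabelian groups.

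**Theorem B**

*Let $G$ be a finite group of $2$-rank $r$ in which every involution is central. If $G$ acts freely on a connected finite complex $X$ with $b(X)=2^r$, then it acts trivially on $H^*(X)$, and $H^*(X/G)\cong H^*(G)/(\zeta_1,\dots,\zeta_r)$ for a regular sequence $\zeta_1,\dots,\zeta_r$.*

The proof begins with the involution which interchanges the factors of $(X\times X)/E$. Smith theory for this involution gives $b(X)\ge2^r$. This count is the topological form of the argument in [V], where a topological proof with Walker is announced, and we claim no novelty for it. Our contribution is the analysis of equality. We show that equality forces a coproduct on $H^*(X)$, and we then use a growth estimate in the descent spectral sequence to prove that the transgressions form a regular sequence.

We should say what is not proved here. We do not decide the question in [AY] of whether every $2$-group of rank $r$ acts freely on some $X\simeq(\mathbb S^m)^r$, and we obtain nothing at odd primes. Our results describe the cohomology of actions of maximal rank when they exist.

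Coefficients lie in $\mathbb F_2$ unless they are displayed, and rank means $2$-rank. A finite complex with an action of $G$ means a finite $G$-CW complex. We call a free action of a group of rank $r\ge 1$ *extremal* if $X$ is connected and $b(X)=2^r$. If $X$ is not connected and $b(X)=2^r$, then [V] shows that $E$ permutes the components transitively, and that the stabilizer of a component $X_0$ acts on it with $b(X_0)$ minimal. So nothing is lost by assuming connectedness.

## §1 Free Actions and Hopf Algebras

Let $E=(\mathbb Z/2)^r$ act freely on a connected finite complex $X$, and put
$$Y=X/E,\qquad Z=(X\times X)/E .$$
The projections $p_0,p_1:Z\to Y$ are bundles with fiber $X$, and they are interchanged by the involution $\tau[x,y]=[y,x]$. Fix $x_0\in X$ and let $j:X\to Z$, $j(x)=[x_0,x]$, be the inclusion of a fiber of $p_0$. We abbreviate
$$R=H^*(E),\qquad H=H^*(Y),\qquad \Gamma=H^*(Z),\qquad A=H^*(X),$$
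and write $H^+$ for the elements of positive degree in $H$.

**Proposition 1.1**

*We have $2^r\,b(Y)\le b(Z)\le b(X)\,b(Y)$. If the action is extremal, then*

*(1) $E$ acts trivially on $A$;*

*(2) $\Gamma$ is a free $H$-module via $p_0^*$, and $j^*$ induces an isomorphism $\Gamma/H^+\Gamma\cong A$;*

*(3) $\tau^*$ is the identity on $\Gamma$, so that $p_0^*=p_1^*$;*

*(4) the map $H^+\to A$ induced by the covering $X\to Y$ is zero.*

**Proof:** A point $[x,y]$ is fixed by $\tau$ exactly when $y=ex$ for some $e\in E$; here we use $e^2=1$. As the action is free, $Z^\tau$ is a disjoint union of $2^r$ copies of $Y$. The first inequality is therefore Smith's inequality $b(Z^\tau)\le b(Z)$.

For the second, consider the Serre spectral sequence of $p_0$, with $E_2=H^*(Y,A)$. The fundamental group acts on $A$ through its quotient $E$, so $A$ has a composition series with trivial factors. Hence $\dim H^i(Y,A)\le b(X)\dim H^i(Y)$ for every $i$, and the inequality follows.

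If $b(X)=2^r$, all of these inequalities are equalities. Taking $i=0$ gives (1). The spectral sequence must also collapse, which gives (2) by the Leray–Hirsch theorem. An involution for which Smith's inequality is an equality acts trivially on cohomology ([Br], Theorem VII.1.6), and this is (3). Finally $p_0j$ is constant and $p_1j$ is the covering map, so (4) follows from (3). ∎

For the rest of this section the action is extremal. Let $Z_s=X^{s+1}/E$, with projections $p_i:Z_s\to Y$ and $p_{ik}:Z_s\to Z$. By (3), all of the $p_i$ induce the same $H$-algebra structure on $H^*(Z_s)$.

For a complex $W$ of $\mathbb F_2E$-modules with finite dimensional total cohomology, put
$$\Phi_s(W)=H^*(E,\,C^*(X^{s+1})\otimes W)=H^*(Z_s,W).$$
This is a cosimplicial $H$-module. The map $Z_s\to Z_{s-1}$ which forgets the first coordinate is a pullback of $p_1:Z\to Y$. Repeated use of Leray–Hirsch therefore shows that $p_{01}^*,\dots,p_{s-1,s}^*$ and $p_s^*$ induce an isomorphism
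$$\Gamma^{\otimes_H s}\otimes_H\Phi_0(W)\;\cong\;\Phi_s(W).\tag{1.2}$$

Taking $W=\mathbb F_2$, we see that $\Gamma$ is a Hopf algebra over $H$. Its coproduct is $p_{02}^*$, its counit is induced by the diagonal $Y\to Z$, and its antipode is $\tau^*$. For general $W$, the module $\Phi_0(W)$ is a $\Gamma$-comodule, and $\Phi_\bullet(W)$ is its cobar construction (see [R], Appendix A1, for this formalism). If $W=C^*(X)$, then $\Phi_0(W)=\Gamma$, with coaction given by the coproduct.

Reducing modulo $H^+$ we obtain the following.

**Proposition 1.3**

*$A$ is a connected Hopf algebra which is commutative and cocommutative.*

**Proof:** Only cocommutativity remains to be checked. The antipode reverses the coproduct, and by 1.1(3) it is the identity. ∎

Let $I$ be the kernel of $R\to H$. It contains no nonzero element of degree at most one, as $X$ is connected. Put $C=C^*(X)$, and let $\overline C$ be the cone of the unit $\mathbb F_2\to C$. There is an exact sequence
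$$H^n(Y)\longrightarrow H^n(E,\overline C)\longrightarrow R^{n+1}\longrightarrow H^{n+1}(Y).$$
Given $f\in I$ of degree $n+1$, lift it to $H^n(E,\overline C)$ and restrict the lift to the trivial subgroup. By 1.1(4) the resulting class
$$\sigma(f)\in A^n$$
does not depend on the lift. This is the cohomology suspension, and $\sigma(f)$ transgresses to $f$. The map $\sigma$ is additive, commutes with the Steenrod squares, and vanishes on $R^+I$.

**Lemma 1.4**

*The class $\sigma(f)$ is primitive.*

**Proof:** Replace each orbit space by the corresponding Borel construction, and use normalized singular cochains. Let $z$ be a cocycle on $BE$ representing $f$, and let $a$ be a cochain on the Borel construction of $X$ whose coboundary is the pullback of $z$. Then $\sigma(f)$ is represented by the restriction of $a$ to $X$.

The cochain $\delta=p_0^*a+p_1^*a$ is a cocycle. It satisfies $p_{02}^*\delta=p_{01}^*\delta+p_{12}^*\delta$, so its class is primitive in $\Gamma$, and $j^*[\delta]=\sigma(f)$. ∎

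We will also need an elementary remark. Let $v_1,\dots,v_j$ be linearly independent homogeneous primitives in $A$. Multiplication defines a map of coalgebras
$$\langle1,v_1\rangle\otimes\dots\otimes\langle1,v_j\rangle\longrightarrow A.\tag{1.5}$$
It is injective on primitives, hence injective ([MM], §3). Thus the $2^j$ squarefree monomials in the $v_i$ are linearly independent, and they span a subcoalgebra of $A$.

## §2 Orbit Spaces

We continue with an extremal action of $E$, and work in the derived category of $\mathbb F_2E$-modules. A class $f\in R^{n+1}$ is a map $\mathbb F_2[-n-1]\to\mathbb F_2$. As in [BC], let $L_f$ be its cone. For $n\geq 1$ it has one cohomology class in degree $0$ and one in degree $n$. For any $W$ there is a long exact sequence
$$\cdots\longrightarrow H^*(E,W)\xrightarrow{\;f\;}H^*(E,W)\longrightarrow H^*(E,W\otimes L_f)\longrightarrow\cdots.\tag{2.0}$$

If $f\in I$, the unit of $C$ extends to a map $L_f\to C$, which takes the class of degree $n$ to $\sigma(f)$. Call a homogeneous sequence $f_1,\dots,f_j\in I$ *admissible* if the classes $v_i=\sigma(f_i)$ are linearly independent. The empty sequence is allowed. For an admissible sequence, the cup product gives a map
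$$K=L_{f_1}\otimes\dots\otimes L_{f_j}\longrightarrow C .$$
By 1.4 and (1.5), it carries $H^*(K)$ isomorphically onto the subcoalgebra $B\subset A$ spanned by the squarefree monomials in the $v_i$.

**Proposition 2.1**

*For an admissible sequence, and for every $n$,*
$$\sum_{m\le n}\dim H^m(E,K)\;\le\;b(Y)\sum_{s+t\le n}\dim \operatorname{Cotor}_A^{s,t}(\mathbb F_2,B).$$

**Proof:** The simplicial $E$-space $X^{\bullet+1}$ has contractible realization. Hence there is a first quadrant spectral sequence
$$E_1^{s,t}=\Phi_s(K)^t\;\Longrightarrow\;H^{s+t}(E,K).$$

Each $f_i$ vanishes on $Y$, so the restriction $\Phi_0(L_{f_i})\to H^*(L_{f_i})$ is onto. Taking products, $\Phi_0(K)\to H^*(K)$ is onto as well. By Leray–Hirsch, $\Phi_0(K)$ is then free over $H$, and its reduction modulo $H^+$ is $H^*(K)$.

The map $K\to C$ induces a map of comodules $\Phi_0(K)\to\Phi_0(C)=\Gamma$. Modulo $H^+$, this is the inclusion $B\subset A$. It now follows from (1.2) that $\Phi_\bullet(K)$ is a cosimplicial module which is free over $H$ in each cosimplicial degree, and whose reduction modulo $H^+$ is the cobar construction $A^{\otimes\bullet}\otimes B$.

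Filter $\Phi_\bullet(K)$ by the submodules $H^{\ge i}\,\Phi_\bullet(K)$. The $i$-th quotient is $H^i\otimes A^{\otimes\bullet}\otimes B$, so that
$$\dim E_2^{s,t}\le\sum_i\dim H^i\cdot\dim\operatorname{Cotor}_A^{s,t-i}(\mathbb F_2,B).$$
Summing over $s+t\le n$ completes the proof. ∎

We apply this estimate twice.

**Proposition 2.2**

*The primitives of $A$ form a space of dimension $r$. Every admissible sequence is a regular sequence in $R$.*

**Proof:** By 1.3 the dual $A^*$ is a finite dimensional, connected, commutative Hopf algebra. By Borel's structure theorem ([MM], §7), as an algebra it has the form
$$A^*\cong\bigotimes_{i=1}^{l}\mathbb F_2[y_i]/(y_i^{2^{a_i}}),\qquad a_i\ge1,\qquad a_1+\dots+a_l=r .$$
For each factor, $\operatorname{Ext}^s(\mathbb F_2,\mathbb F_2)$ is one dimensional for every $s$. Applying 2.1 to the empty sequence, we obtain
$$\binom{n+r}{r}\le b(Y)\binom{n+l}{l}\qquad\text{for all } n.$$
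Therefore $l=r$. The primitives of $A$ are dual to the indecomposables of $A^*$, so the first assertion follows.

Now let $f_1,\dots,f_j$ be admissible, and extend $v_1,\dots,v_j$ to a homogeneous basis $v_1,\dots,v_r$ of the primitives. As $\dim A=2^r$, the map (1.5) for this basis is an isomorphism of coalgebras. Under it $B$ is the tensor product of the first $j$ factors. The Künneth formula gives
$$\operatorname{Cotor}_A(\mathbb F_2,B)\cong\mathbb F_2[z_{j+1},\dots,z_r],$$
with each $z_i$ in cohomological degree $s=1$. By 2.1, the finitely generated $R$-module $H^*(E,K)$ thus has Krull dimension at most $r-j$.

On the other hand, (2.0) shows that $H^*(E,W)/fH^*(E,W)$ embeds in $H^*(E,W\otimes L_f)$. By induction, the support of $H^*(E,K)$ contains the zero set of $f_1,\dots,f_j$. Hence $R/(f_1,\dots,f_j)$ has dimension at most $r-j$. Since $R$ is a polynomial ring on $r$ generators, the sequence is regular. ∎

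**Proof of Theorem A:** Suppose that the action is extremal. We show that an admissible sequence $f_1,\dots,f_j$ with $j<r$ can always be lengthened.

By 2.2 and (2.0),
$$H^*(E,K)=R/(f_1,\dots,f_j).$$
Let $Q$ be the cone of $K\to C$, so that $H^*(Q)=A/B\ne0$. Let $n\ge1$ be the lowest degree in which this group is nonzero. Since $E$ acts trivially on $A$, restriction to the trivial subgroup is an isomorphism $H^n(E,Q)\cong A^n/B^n$.

Choose a nonzero $w\in H^n(E,Q)$. Its boundary in $H^{n+1}(E,K)$ is the image of some $f\in R^{n+1}$, and $f\in I$ by exactness. Lift $f$ to $\tilde f\in H^n(E,\overline C)$. The image of $\tilde f$ under $\overline C\to Q$ has the same boundary as $w$, so the two differ by a class coming from $H^n(Y)$. By 1.1(4) that class restricts to zero on the trivial subgroup. Hence $\sigma(f)$ represents $w$ in $A^n/B^n$. In particular $\sigma(f)\notin B$, and $f_1,\dots,f_j,f$ is admissible.

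We thus reach an admissible sequence $\mu_1,\dots,\mu_r$. For this sequence $B=A$, so that
$$L_{\mu_1}\otimes\dots\otimes L_{\mu_r}\longrightarrow C^*(X)$$
is a quasi-isomorphism. The sequence is regular by 2.2, and so $H^*(Y)=R/(\mu_1,\dots,\mu_r)$. The remaining assertions are contained in 1.1, 1.3, 1.4 and (1.5).

Conversely, suppose that $H^*(Y)=R/(\mu_1,\dots,\mu_r)$ for a regular sequence. Extending the unit and taking cup products, we obtain a map $L_{\mu_1}\otimes\dots\otimes L_{\mu_r}\to C$, which induces an isomorphism on $H^*(E,-)$. Its cone must be acyclic, since otherwise the lowest cohomology group of the cone would have nonzero invariants. Therefore $b(X)=2^r$. ∎

Note that the proof identifies $I/R^+I$, by means of $\sigma$, with the primitives of $H^*(X)$. For products of spheres we obtain the following.

**Corollary 2.3**

*Let $E=(\mathbb Z/2)^r$ act freely on a finite complex $X\simeq\mathbb S^{n_1}\times\dots\times\mathbb S^{n_r}$, where the $n_i\ge1$ are arbitrary. Then the action is homologically trivial mod $2$, and $H^*(X/E)=R/I$, where $I$ is generated by a regular sequence of degrees $n_1+1,\dots,n_r+1$. Moreover $Sq^k I\subset R^+I$ for all $k>0$, and*
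$$b(X/E)=(n_1+1)\cdots(n_r+1).$$

**Proof:** The Poincaré polynomial of $X$ equals both $\prod(1+t^{n_i})$ and $\prod(1+t^{\deg\mu_i-1})$, and this determines the degrees. The ideal $I$ is closed under the Steenrod squares. These act trivially on $H^*(X)$ and commute with $\sigma$, and the kernel of $\sigma$ is $R^+I$. ∎

In particular, if $(\mathbb Z/2)^r$ acts freely on a product of $k$ spheres and acts nontrivially on its mod $2$ cohomology, then $r<k$. No exception is needed for spheres of dimension $1$, $3$ or $7$.

**Corollary 2.4**

*Let a torus $T$ of dimension $r$ act freely on a connected finite complex $X$ with $b(X)=2^r$. Then $H^*(X/T,\mathbb Q)$ is the quotient of $H^*(BT,\mathbb Q)$ by a regular sequence, and $X$ has the rational cohomology ring of a product of $r$ odd dimensional spheres.*

**Proof:** Let $E\subset T$ be the subgroup of elements of order at most two. The map $R\to H^*(T/E)$ is onto, so Leray–Hirsch gives
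$$H^*(X/E)\cong H^*(X/T)\otimes_{H^*(BT)}R .$$
The ring $R$ is finite and free over $H^*(BT)$. It follows from Theorem A that $H^*(BT)\to H^*(X/T)$ is onto, with kernel generated by $r$ elements.

Thus $H^*(X/T)$ is concentrated in even degrees, and $H^*(X/T,\mathbb Z_{(2)})$ is torsion free. By Nakayama's lemma, $H^*(BT,\mathbb Z_{(2)})\to H^*(X/T,\mathbb Z_{(2)})$ is again onto, with kernel generated by $r$ elements. Rationally the quotient is finite dimensional, so these elements form a regular sequence.

The Eilenberg–Moore spectral sequence for $X$ then has as its $E_2$ term an exterior algebra on $r$ classes in $\operatorname{Tor}_1$, each of odd total degree, and it collapses. ∎

## §3 Group Extensions

Now let $G$ be a finite group of rank $r$ with an extremal action on $X$. The restriction of the action to any elementary abelian subgroup $V$ of rank $r$ is extremal, so the previous sections apply to it.

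**Proposition 3.1**

*The centralizer $C_G(V)$ acts trivially on $H^*(X)$.*

**Proof:** An element $g\in C_G(V)$ acts on $X$ as a $V$-map. By naturality of the suspension, $g^*\sigma(f)=\sigma(f)$ for every $f$ in the kernel of $H^*(V)\to H^*(X/V)$. These classes generate $H^*(X)$ as an algebra. ∎

**Theorem 3.2**

*Suppose that $H^*(G)$ is Cohen–Macaulay and that $G$ acts trivially on $H^*(X)$. Then there is a regular sequence $\zeta_1,\dots,\zeta_r\in H^*(G)$ such that*
$$C^*(X)\simeq L_{\zeta_1}\otimes\dots\otimes L_{\zeta_r}\qquad\text{and}\qquad H^*(X/G)\cong H^*(G)/(\zeta_1,\dots,\zeta_r).$$

**Proof:** The map $H^*(X/G)\to H^*(X)$ factors through $H^*(X/V)$, so it is zero in positive degrees. We may therefore define $\sigma$ on the kernel of $H^*(G)\to H^*(X/G)$, and define admissible sequences, as before. For every $V$ of rank $r$ we have $\sigma(\zeta)=\sigma(\operatorname{res}^G_V\zeta)$.

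Let $\zeta_1,\dots,\zeta_j$ be admissible. Its restriction to each such $V$ is admissible. Hence the squarefree monomials in the $\sigma(\zeta_i)$ are linearly independent, and by 2.2 the restricted sequence is regular in $H^*(V)$.

All minimal primes of a graded Cohen–Macaulay ring have the same dimension. By Quillen's theorem [Q], every maximal elementary abelian subgroup of $G$ thus has rank $r$, and $H^*(G)/(\zeta_1,\dots,\zeta_j)$ has dimension $r-j$. Using the Cohen–Macaulay condition once more, we conclude that $\zeta_1,\dots,\zeta_j$ is regular.

The induction in the proof of Theorem A used only four facts: admissible sequences are regular, their squarefree monomials are independent, the action on $H^*(X)$ is trivial, and the covering map is zero in positive degrees. All four hold for $G$, and the result follows. ∎

**Proof of Theorem B:** The involutions of $G$ generate a central subgroup $V$ of rank $r$, so the action is homologically trivial by 3.1. By Duflot's theorem [D] the depth of $H^*(G)$ is at least $r$, and so this ring is Cohen–Macaulay. Now apply 3.2. ∎

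For $X\simeq(\mathbb S^m)^r$ with $m>7$ and $G$ a $2$-group, this is Theorem 1.2 of [AY].

Next we consider the extensions studied in [AY], §2, namely
$$1\to V\to G\to W\to1,$$
where $V$ and $W$ are elementary abelian $2$-groups and $V$ has maximal rank $r$.

**Corollary 3.3**

*If such a group $G$ acts freely on a finite complex $X\simeq\mathbb S^{n_1}\times\dots\times\mathbb S^{n_r}$ with all $n_i\geq 1$, then*
$$2^{\dim W}\le(n_1+1)\cdots(n_r+1).$$

**Proof:** The group $W$ acts freely on $X/V$. Combine 2.3 with the inequality in 1.1. ∎

For spheres of equal dimension this inequality was predicted at the end of [AY], and in that case it follows from [V] and the known description of $H^*(X/V)$. For unequal dimensions it depends on 2.3. For instance, the group of Ol'shanskii's type exhibited in [AY] has $r\le100$ and $\dim W\ge1199$. If it acts freely on any product of $r$ spheres, then one of them has dimension greater than $4000$.

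We close by asking how isolated the extremal actions are. The group $(\mathbb Z/2)^2$ acts freely on a cover of the figure eight which has $b=6$. Multiplying by circles, we obtain free actions of $(\mathbb Z/2)^r$ with $b(X)=3\cdot2^{r-1}$.

Free chain complexes can come much closer to $2^r$. To see this, carry out the construction of Iyengar and Walker [IW] in characteristic two, with $r=2n$. The Koszul complex of $\mathbb F_2E$ has as its homology an exterior algebra on classes $e_1,\dots,e_r$. Multiplication by $\omega=\sum_{i=1}^n e_ie_{n+i}$ is a differential on this algebra, and its homology has dimension $2^n$. The cone of $\omega$ is therefore a finite free complex whose total homology has dimension $2^r+2^{r/2}$. A positive answer to the following analogue of a question in [CEM] would thus have to use more than the chain complex.

**Question**: *If $(\mathbb Z/2)^r$ acts freely on a finite complex $X$ and $b(X)>2^r$, must $b(X)\ge3\cdot2^{r-1}$?*
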